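\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Rl}{R^{\mathrm{live}}}
\newcommand{\Rp}{R^{\mathrm{pas}}}

\begin{document}

\title{Counterflow in the Floor Field Automaton -- Gridlock at Every Density}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study pedestrian counterflow in the floor field cellular automaton with
parallel update, dynamic floor fields and back steps. The corridor is periodic
and has any fixed width of at least two cells. Simulations have indicated that
lanes are metastable at certain densities. We prove that, if back steps are
sufficiently rare, a long corridor is jammed at every density. From any initial
state the long-time flow at density $\rho$ and length $L$ is
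$\theta^{-\rho L/2+o(L)}$, where $\theta>1$ is determined by the motion of a
single vacancy. For all but an exponentially small fraction of the time, almost
all pedestrians belong to one compact jam.
\end{abstract}

\section{Introduction}

In the floor field automaton \cite{bksz,appl} pedestrians are hard-core
particles on a lattice. They are guided by a preferred direction and by a
decaying trace of earlier steps. Burstedde et al.\ \cite{appl} simulated two
opposing streams in a corridor. They saw lanes, found that at some densities the
lanes eventually give way to a jam, and noted that longer corridors jam more
often. This raises three questions.
\begin{itemize}
\item[1.] Is there a density below which the flow survives in arbitrarily long
corridors?
\item[2.] If pedestrians can step back, every jam can dissolve. Does the system
nevertheless spend its time in jammed states?
\item[3.] How large is the remaining flow?
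\end{itemize}
We answer all three when the weight of back steps is below a threshold which
depends neither on the density nor on the length. There is no such density, the
system is almost always in a single jam, and the flow decays exponentially with
the length, at a rate that we identify.

Jamming in counterflow has mostly been studied numerically
\cite{muramatsu,fujii}. For the floor field model, Nowak and Schadschneider
\cite{nowak} obtained a numerical phase diagram with free flow, disorder, lanes
and gridlock. The closest theory concerns the two-species lattice gas of
Schmittmann, Hwang and Zia \cite{shz}, which has no floor field. There mean-field
theory and simulations predict a blocked state with a minute current once the
product of bias and length is large \cite{vilfan,yu}. Our conclusion is thus
anticipated qualitatively, but we know of no proof in either model. Simulations
alone can be misleading about phase separation in narrow systems \cite{kafri}.

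Exponentially small currents caused by diffusion against a bias are known from
one-dimensional models \cite{abc,lahiri}. The exact analysis in those works uses
detailed balance at special parameters, which is not available here. Jamming has
also been proved for the deterministic Biham--Middleton--Levine model at
densities close to one \cite{ahm}.

A long lifetime of the compact jam does not by itself bound the flow. One must
also show that the jam forms often enough. Our main step is to prove that a
blockade at a pronounced maximum of a height profile sustains itself
(Sec.~\ref{sec:block}). We then show that such a maximum can be reached from any
state with probability $e^{-o(L)}$ (Sec.~\ref{sec:form}). The use of exponentials
of the height is borrowed from the asymmetric exclusion process \cite{gaertner}.

\section{Counterflow in a Corridor}

\subsection{Update Rules}

The corridor consists of $L$ periodically arranged columns of $W\ge2$ cells
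between two walls. It holds $N$ right-movers ($+$) and $N$ left-movers ($-$).
Empty cells are called vacancies ($0$). We put
\[
 \rho=\frac{2N}{LW}\in(0,1),\qquad n=\frac NW=\frac{\rho L}2 .
\]
Each species has its own dynamic floor field with values in $[0,1]$. A
\emph{state} consists of the positions and the two fields.

The $3\times3$ matrix of preferences $M$ of the right-movers has entries in
$[0,1]$. The entries for resting, for the two side steps and for the straight
forward step are at least $\kappa>0$. The straight back step has the entry $q>0$,
and the diagonal back steps have entries at most $q$. Left-movers use the matrix
rotated by $180^\circ$. One time step has four parts.
\begin{itemize}
\item[1.] Independently, each pedestrian chooses a target with probability
\[
 p_{ij}\propto M_{ij}\,e^{k_DD_{ij}}\,(1-n_{ij}).
\]
Here $D_{ij}$ is the field of its species and $n_{ij}$ is the occupation of the
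target. The pedestrian's own cell counts as free.
\item[2.] If several pedestrians choose the same cell, none of them moves with
probability $\mu\in[0,1]$ \cite{friction}. Otherwise one of them moves, selected
either uniformly or in proportion to the $p_{ij}$. Unopposed moves are executed.
\item[3.] In a cell that has just been left, the field $D$ of the mover's species
becomes $g(D)$. The map $g:[0,1]\to[0,1]$ has Lipschitz constant at most one, as
does the deposition rule of \cite{bksz}.
\item[4.] Each field exchanges a fixed fraction (at most $1/4$) between adjacent
cells and is multiplied by $1-\delta$, where $0<\delta<1$.
\end{itemize}
This is the basic rule of \cite{bksz} with a continuous field. A static field
with constant gradient along the corridor can be absorbed into $M$. We omit the
internal memory of the pedestrians used in the variants of \cite{bksz} (moods,
inertia, and the correction for one's own trace).

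The letters $c,C$ denote positive constants which depend only on
$W,\kappa,k_D,\delta$ and may change from line to line. Constants $C_q$ may also
depend on $q$. None of them depends on $L$, $N$ or the state.

\subsection{The Long-Time Flow}

Bond $x$ is the cross section between columns $x$ and $x+1$. We introduce integer
heights $h(x)$ such that $h(x)-h(x-1)$ is the number of $+$ minus the number of
$-$ in column $x$. A forward step of either species across bond $x$, straight or
diagonal, lowers $h(x)$ by one. A back step raises it by one. The mean flow up to
time $t$ is therefore
\[
 J_t=\frac{h_0(x)-h_t(x)}{t}.
\]
Let $H=\max_x h(x)$. All heights lie in $[H-N,H]$, so the choice of $x$ is
irrelevant as $t\to\infty$. Each height changes by at most $W$ per time step.

We call a state \emph{$\varepsilon$-jammed} if there is a bond with the following
property. The consecutive vacancy-free columns directly to its left contain at
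least $(1-\varepsilon)N-W$ right-movers, and those directly to its right contain
at least $(1-\varepsilon)N-W$ left-movers.

\begin{theorem}
There is $q_0=q_0(W,\kappa,k_D,\delta)>0$ such that the following holds for
$0<q\le q_0$. Let $\theta\in[c/q,C/q]$ be the constant of Lemma~\ref{lem:theta},
and let $L\to\infty$ with $\rho$ tending to any value in $(0,1)$. Then for every
initial state, almost surely:
\begin{itemize}
\item[(a)] The flow satisfies
\[
 \frac{\theta^{-\rho L/2}}{C_qL}\le\liminf_{t\to\infty}J_t
 \le\limsup_{t\to\infty}J_t\le\theta^{-\rho L/2}\,e^{o(L)} .
\]
\item[(b)] For each $\varepsilon\in(0,1)$, the fraction of the first $t$ states
which are not $\varepsilon$-jammed has upper limit at most
$\theta^{-\varepsilon\rho L/4}e^{o(L)}$ as $t\to\infty$.
\end{itemize}
The terms $o(L)$ are deterministic and uniform in the initial state.
\end{theorem}

From now on $q$ is assumed to be sufficiently small.

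\subsection{Elementary Properties}

To \emph{freeze} some columns means that no move starts or ends in them, apart
from moves that we prescribe. We need three facts.

\medskip\noindent
\textbf{(F1)} Resting is chosen with probability at least $c$. So is a given side
step or straight forward step into a vacancy. A straight back step into a vacancy
is chosen with probability at least $cq$, and any back step with probability at
most $Cq$. Hence, for a bounded number of time steps, we can prescribe such moves
and freeze a bounded number of columns at the cost of a factor $c$, times a
factor $q$ for each prescribed back step.

\medskip\noindent
\textbf{(F2)} Within one time step, condition on whether some of the other
possible moves are executed. A given move is then still executed with probability
at most $1-c$, and at most $Cq$ if it is a back step. To see this, take an outcome
containing the move and let all contenders for its target rest instead. This
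removes that move and no other. The map is boundedly many-to-one, and the original
outcome is at most $C$ (respectively $Cq$) times as likely as its image.

\medskip\noindent
\textbf{(F3)} The dynamics can be generated by independent random variables
attached to cells and times, and one update has range at most four. If we override
the choices in some columns, the modified and the original process can be coupled
so that after $t$ steps they agree, including their heights, beyond distance $4t$
from those columns.

\medskip
We also use the process with a \emph{barrier} at a bond $x_0$. In each of its
steps the choices are conditioned on nobody choosing a target across $x_0$.
Properties (F1) and (F2) remain valid for it.

\section{Stability of a Blockade}\label{sec:block}

\subsection{Motion of a Single Vacancy}

Consider an infinite corridor filled with right-movers except for one vacancy. A
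state $\xi$ consists of the position of the vacancy and an arbitrary field. Back
steps move the vacancy to the right. Let $P_k(\xi)$ be the probability that it
ever gets $k$ columns to the right of its starting point. We write $X$ for its
horizontal displacement in one step, and primes for values after that step. Put
$\eta=\sqrt{1-\delta}$.

\begin{lemma}\label{lem:theta}
There is $\theta\in[c/q,C/q]$ such that
$c\theta^{-k}\le P_k(\xi)\le C\theta^{-k}$ for all $k$ and $\xi$. There is also a
translation invariant function $\varphi(\xi)\in[c,C]$ with
\begin{equation}\label{eq:harm}
 \E\,[\theta^{X}\varphi']=\varphi .
\end{equation}
If two states differ only in the field more than $r$ columns from the vacancy,
their values of $\ln\varphi$ differ by at most $C\eta^r$.
\end{lemma}

\begin{proof}
We use the standard argument of bounded distortion. Follow one path of the vacancy
from two initial fields. After $t$ steps the fields differ by at most
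$(1-\delta)^t$. If they agreed initially within distance $r$, they agree next to
the vacancy as long as $2t+1\le r$. The probability of each step either vanishes
for all fields or has a logarithm that is $C$-Lipschitz in the field. So the two
probabilities of any finite path differ by a factor at most $\exp(C\eta^r)$, and
by at most $C$ for arbitrary fields.

Let $P_k=\sup_\xi P_k(\xi)$. By (F1) the vacancy can first be brought to any row,
so $P_k(\xi)\ge cP_k$. The strong Markov property gives
$cP_kP_l\le P_{k+l}\le P_kP_l$. By Fekete's lemma there is $\theta$ with
$\theta^{-k}\le P_k\le C\theta^{-k}$. In every state
$cq\le\Prob(X=1)\le Cq\,\Prob(X=-1)$. The gambler's ruin bound gives
$cq\le P_1\le Cq$, and thus $c/q\le\theta\le C/q$.

Finally let $\varphi(\xi)$ be a fixed Banach limit of the bounded sequence
$\theta^kP_k(\xi)$. The first step has finitely many outcomes, so conditioning on
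it gives \eqref{eq:harm}. The distortion bound passes to the limit.
\end{proof}

For $k_D=0$, equation \eqref{eq:harm} is an eigenvalue problem for a $W\times W$
matrix. If moreover $\mu=1$ and there are no diagonal steps, then
$\Prob(X=-1)/\Prob(X=1)=M_{\mathrm{forward}}/q$ in every row, so that
$\theta=M_{\mathrm{forward}}/q$.

We return to the finite corridor, with or without a barrier. A column is
\emph{pure} if it contains only $+$. Suppose that column $y$ contains a vacancy
and that the $k\ge1$ columns to its right are pure, with no barrier in between.
Mark the lowest vacancy of column $y$, and evaluate $\varphi$ at it, using the
periodically extended field of the right-movers.

If the other cells of column $y$ are not all $+$, put $r=0$. Otherwise let $r-1$
be the number of consecutive pure columns directly to the left of $y$, counted at
most up to the barrier. Put $d=\min(k,r)$.

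Let $U$ be the event that the marked vacancy is filled by a straight back step
while columns $y$, $y+1$ and $y-r+1$ are frozen. Then $\Prob(U)\ge cq$, and
$r'\ge r+1$ on $U$. With a constant $\Lambda$ we define
\[
 f(j)=\prod_{i=0}^{j-1}(1+\Lambda\eta^i),\qquad
 \chi=\theta^{X}\frac{\varphi'}{\varphi},\qquad
 \omega=\frac{f(r')}{f(r)}\,\frac{f(k)}{f(k-X)} .
\]
The function $f$ is increasing and bounded. It compensates for the influence of
other moving pedestrians. We use $\chi$ and $\omega$ only on $U$ or when $d\ge4$.

\begin{lemma}\label{lem:drift}
There are constants $\Lambda$ and $d_0\ge4$, independent of $q$, such that
\[
 \E[\chi\omega;U]\ge2\ \ (d\le3),\qquad
 \E[\chi\omega]\ge1\ \ (d\ge4),\qquad
 \E[\chi/\omega]\le1\ \ (d\ge d_0).
\]
\end{lemma}

\begin{proof}
Put $\lambda=\Lambda\eta^d$. The constants in this proof do not depend on
$\Lambda$. We have $\E[\chi;U]\ge cq\theta\ge c$, and $\omega\ge1+\lambda$ on
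$U$. This gives the first claim for large $\Lambda$.

For $d\ge4$ the vacancy moves exactly as in the infinite corridor. All other moves
start at distance at least $d-1$ from it. Lemma~\ref{lem:theta} therefore gives
$|\E\chi-1|\le C\eta^d$.

Let $U^*$ be the event that $X=-1$ or that a pedestrian steps back out of column
$y-r+1$. Outside $U^*$ we have $\omega\ge1$. On $U^*$ we have $r'\ge r-2$, hence
$\omega\ge(1+\lambda\eta^{-2})^{-3}$. Separating the cases $X=-1,0,1$ gives
\[
 \E[\chi;U^*]\le C(\theta^{-1}+q+\theta q^2)\le Cq .
\]
It follows that $\E[\chi\omega]\ge1-C\eta^d+(c-Cq)\lambda$. If $\lambda\le1$, it
also follows that $\E[\chi/\omega]\le1+C\eta^d-(c-Cq)\lambda$. Take $\Lambda$
large, and then $d_0$ with $\Lambda\eta^{d_0}\le1$.
\end{proof}

\subsection{The Height Profile}

A column with $m$ left-movers, $v$ vacancies and $p$ right-movers is encoded by
the word $(-)^m\,0^v\,(+)^p$. We join these words from left to right into one
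cyclic word, which is cut at the barrier if there is one. Reading $-,0,+$ as down,
flat and up steps gives a path which passes bond $x$ at height $h(x)$. The path
stays in $[H-N,H]$. The \emph{level} $\ell$ of a letter is the largest height on
its step. Side steps do not change the word.

A vacancy is \emph{lone} if it occurs in the pattern ${+}0{+}$ or ${-}0{-}$. Its
\emph{run} is the maximal string of $+$ before it in the first case, and of $-$
after it in the second. So the run always lies downhill. Let $u$ be its length,
and put $u=0$ for all other letters. For a base $b\ge16$ we give each letter the
weight $b^{\ell-u/2}$. Let $\Psi$ be the total weight.

Each bond either touches a pedestrian letter of level at least $h(x)$ or lies
between two vacancies. Each letter has level at most the height of one of the two
bonds bounding its column. Consequently
\begin{equation}\label{eq:psi}
 \sum_xb^{h(x)}\le\Psi\le2W\sum_xb^{h(x)} .
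\end{equation}

Certain pairs of adjacent letters are called \emph{contacts}.
\begin{itemize}
\item The pairs ${+}0$ and $0{-}$ are \emph{live} contacts. They carry the weight
of their vacancy.
\item A pair ${+}{-}$ at bond $x$ is a live contact if column $x$ or $x+1$
contains a vacancy. It carries the weight $b^{h(x)}$ of its $+$.
\item The pairs $0{+}$ and ${-}0$ are \emph{passive} contacts. They carry the
weight of their vacancy.
\end{itemize}
Live contacts lie at bonds, and every forward step crosses one. Let $R=\Rl+\Rp$ be
the total weight of the contacts. Each maximal block of vacancies has a contact,
so $R$ is at least the weight of any one vacancy.

Let $R(x)$ be the weight of those contacts which contain a letter of column $x$ or
$x+1$, or which belong to a lone vacancy whose run is terminated by such a letter.
It comprises a bounded number of contacts, and $\sum_xR(x)\le CR$.

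\begin{lemma}\label{lem:moves}
(a) A single forward step across bond $x$ lowers $\Psi$ by at least half the
weight of the live contact at $x$.

(b) A single back step across bond $x$ raises $\Psi$ by at most
$Cb^{(W+1)/2}R(x)$.
\end{lemma}

\begin{proof}
By symmetry the mover is a $+$. Before the move let $h=h(x)$, and let the two
columns have the words
\[
 A=(-)^m\,0^v\,(+)^p,\qquad B=(-)^{\bar m}\,0^{\bar v}\,(+)^{\bar p}.
\]
Letters outside $AB$ keep their levels. A run of $-$ entering $A$ stops after $m$
letters both before and after the move, and a vacancy directly before $A$ cannot
have the pattern ${+}0{+}$. So the only outside weight that can change is that of
a vacancy on the right whose run of $+$ reaches $B$ before or after the move.

(a) That run becomes longer. The letters $-$ of $B$ and the vacancies remaining in
$B$ are lowered. These changes decrease $\Psi$. The first vacancy of $B$ moves to
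$A$, where its weight is at most $b^{h-p}$. At most one old vacancy of $A$ ceases
to be lone, and it gains at most $b^{h-p}$.

If $\bar m\ge1$, the mover drops from level $h$ to level $h-\bar m$. The change of
$\Psi$ is then at most $-b^h+3b^{h-1}\le-b^h/2$.

If $\bar m=0$, the mover keeps its level. The contact is ${+}0$, with weight
$w=b^{h-u/2}$. For $u\le p$ the change is at most
$-w+2b^{h-p}\le-w+2w/\sqrt b\le-w/2$. For $u>p$ the column $A$ is pure, the
vacancy stays lone, and its weight becomes $wb^{-W/2}$.

(b) The outside run is shortened by at most $W$. The weight of its vacancy is part
of $R(x)$ and is multiplied by at most $b^{W/2}$. The vacancies remaining in $A$
gain nothing.

If $B$ is pure, the last vacancy of $A$ moves to $B$ and is lone there. Its level
and its value of $u$ both grow by $p+1\le W$. Its weight, which is part of $R(x)$,
is multiplied by at most $b^{W/2}$. No pedestrian letter changes its level.

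If $B$ is not pure, every letter of $AB$ whose weight grows ends at level at most
$h+1$. The gain is thus at most $Cb^{h+1}$. The pair at bond $x$ is one of
${+}{-}$, ${+}0$, $0{-}$, $00$. In the first and the last case $R(x)\ge b^h$. In
the other two the vacancy has level $h$ and $u\le W-1$. So
$b^h\le b^{(W-1)/2}R(x)$ in all cases.
\end{proof}

\subsection{Balance of Forward and Back Steps}

We use the weights in two settings.
\begin{itemize}
\item[I.] $b=\theta^{1/W}$, with or without a barrier. With a barrier we normalize
$h(x_0)=0$.
\item[II.] $b=(K\theta)^{1/W}$ with a large constant $K$, and no barrier. All
weights in column $x$ are multiplied by $e^{\psi(x)}$, where
$|\psi(x+1)-\psi(x)|\le s$ and $s$ is sufficiently small depending on $q$. Passive
contacts carry the undiscounted weight $b^{\ell}e^{\psi}$ of their vacancy.
\end{itemize}
In both settings $R\le C\Psi$, and $b^{(W+1)/2}\le Cq^{-3/4}$ because $W\ge2$.

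We split each time step into single moves. First the possible back steps are
examined in a fixed order, and then the other moves are made. This is legitimate
because executed moves have distinct, initially vacant targets.

In setting II, Lemma~\ref{lem:moves} holds up to an error
$Csb^{h(x)+1}e^{\psi(x)}$ per move, which comes from replacing $\psi(x+1)$ by
$\psi(x)$ in the letters of $AB$ that change. At the start of the time step these
two columns contained a vacancy adjacent in the word to a pedestrian. That vacancy
had a contact of weight at least $c\,b^{h_t(x)-W}e^{\psi(x)}$. The errors of the
step starting at time $t$ therefore sum to at most $C_qsR_t\le q^{1/4}R_t$.

Let $\Gamma_t$ be the sum, up to time $t$, of these errors and of the increases of
$\Psi$ caused by back steps. Then $\Psi_t\le\Psi_0+\Gamma_t$.

\begin{proposition}\label{prop:balance}
In both settings and for every initial state,
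\[
 \E\Big[\Gamma_t+\sum_{i=0}^tR_i\Big]\le C\,(\Psi_0+t\theta^{-n}).
\]
Without a barrier the term $t\theta^{-n}$ can be omitted.
\end{proposition}

\begin{proof}
\emph{Back steps.} Condition on everything revealed before a possible back step
across $x$ is examined. By (F2) and Lemma~\ref{lem:moves}(b), the expected
increase it causes is at most $Cq^{1/4}$ times the current value of $R(x)$.

The contacts in $R(x)$ are preserved if we freeze the columns around $x$ and
around both ends of the runs involved. The interior of a run has no vacancy and
cannot change on its own. By (F2) this bounded set of columns stays frozen for the
rest of the time step with probability at least $c$. So the current $R(x)$ is at
most $C$ times the conditional expectation of $R(x)$ at the end of the step.
Summing over the possible back steps gives
\begin{equation}\label{eq:one}
 \E\,\Gamma_t\le Cq^{1/4}\sum_{i\le t}\E R_i .
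\end{equation}

\emph{Live contacts.} At a live contact, at most $W-1$ side steps align a vacancy
with a pedestrian who can step forward across the bond. Freeze the columns around
the contact and around the end of its run, if it has one. By (F1), with
probability at least $c$ the forward step occurs within $W$ time steps while the
contact still has the same weight.

Each forward step is counted for at most $W$ starting times. The decreases in
Lemma~\ref{lem:moves}(a) up to time $t$ sum to at most $\Psi_0+\Gamma_t$. For the
last $W$ starting times we use $R\le C\Psi$ instead. Hence
\begin{equation}\label{eq:two}
 \sum_{i\le t}\E\Rl_i\le C\,(\Psi_0+\E\,\Gamma_t).
\end{equation}

\emph{Passive contacts.} The idea is that a passive vacancy climbs to the next
pair ${+}{-}$ often enough to pay for its weight. We treat the contacts $0{+}$.
The others are symmetric.

Call a bond $x$ \emph{armed} if it carries a pair ${+}{-}$, columns $x$ and $x+1$
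have no vacancy, and the maximal string of $+$ ending at $x$ is preceded by a
vacancy. That vacancy lies in a column $y=x-k$, $k\ge1$, and the columns
$y+1,\dots,x$ are pure. For armed bonds put
\begin{equation}\label{eq:Y}
 Y_x=b^{h(x)}\theta^{-k}\varphi\,\frac{f(r)}{f(k)}\ \ \text{in I},\qquad
 Y_x=b^{h(x)}e^{\psi(x)}\Big(\frac{K\theta}2\Big)^{-k}\ \ \text{in II},
\end{equation}
and put $Y_x=0$ for other bonds. Then $\sum_xY_x\le C\Psi$. Moreover $Y_x$ is at
least $c$ times the weight of the contact $0{+}$ at the foot of the string. In II
this uses $e^s\le2$.

For an armed bond let $\hat Y_x$ be the expression \eqref{eq:Y} evaluated after
one step at the new position of the marked vacancy. In II, and in I when $d\le3$,
we set $\hat Y_x=0$ outside $U$. In setting I, Lemma~\ref{lem:drift} gives
$\E\hat Y_x\ge Y_x$, and $\E\hat Y_x\ge2Y_x$ if $r\le1$. In setting II we always
have $\E\hat Y_x\ge cq(K\theta/2)Y_x\ge2Y_x$. This requirement fixes $K$.

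Nobody can enter columns $x$ and $x+1$ during the step, so $h(x)$ is unchanged. If
nobody leaves them, then $\hat Y_x\le Y_x'$. If somebody leaves, there are three
cases.
\begin{itemize}
\item The pair ${+}{-}$ at $x$ survives. It is now live.
\item Column $x$ is emptied. Then bond $x-1$ carries ${+}0$, with a vacancy of
level $h(x)$ which is not lone.
\item Column $x$ keeps a $+$, and all $-$ of column $x+1$ step back. If column
$x+1$ still has a $+$, bond $x+1$ carries a live ${+}{-}$ of height above $h(x)$.
Otherwise column $x+1$ is empty, and bond $x$ carries ${+}0$, with a vacancy of
level $h(x)$ which is not lone.
\end{itemize}
In each case one of the bonds $x-1,x,x+1$ has a live contact of weight at least
$c\hat Y_x$. Therefore $\sum_x\hat Y_x\le\sum_xY_x'+C(\Rl)'$.

Now take a contact $0{+}$. In setting I we may assume that its vacancy is not
lone, since a lone vacancy has a live contact of equal weight. Follow the string
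of $+$ to its upper end.
\begin{itemize}
\item If it ends at a live contact, that contact has at least the weight of the
passive one. Indeed, a string of length $j$ gains a factor at least $b^{j/2}$,
while $\psi$ costs a factor at most $e^{2sj}$.
\item If it ends at a pair ${+}{-}$ which is not live, that bond is armed, and
$r\le1$ in setting I. So $\E\hat Y_x-Y_x$ is at least $c$ times the passive
weight.
\item If it ends at the barrier, we use the contact at the other end of the same
block of vacancies, which has the same weight. It is live, or it is covered by the
mirror images of the two previous cases, or its string also ends at the barrier.
In the last case the word is $(-)^N0\cdots0\,(+)^N$ and the weight is
$b^{-N}=\theta^{-n}$.
\end{itemize}
Each live contact and each armed bond is used a bounded number of times. Let $Y$
be the sum of all $Y_x$ and of their mirror images. Conditionally on the state at
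time $i$ we have shown that
\[
 c\Rp_i\le\E\,[Y_{i+1}-Y_i+C\Rl_{i+1}]+C\Rl_i+C\theta^{-n},
\]
where the last term occurs only with a barrier. We sum over $i<t$ and use
$Y_t+R_t\le C(\Psi_0+\Gamma_t)$ together with \eqref{eq:two}. This yields
\[
 \sum_{i\le t}\E R_i\le C\,(\Psi_0+\E\,\Gamma_t+t\theta^{-n}).
\]
All expectations are finite and $C$ does not depend on $q$. For small $q$,
inequality \eqref{eq:one} lets us absorb $\E\,\Gamma_t$ into the left side.
\end{proof}

Without a barrier, define $V=\Psi+\E[\Gamma_\infty+\sum_{i\ge0}R_i]$ as a function
of the starting state and its heights. Proposition~\ref{prop:balance} gives
$\Psi\le V\le C\Psi$. Since $\Psi_1\le\Psi_0+\Gamma_1$, we have
$\E V'\le V-R\le Ve^{-R/V}$. Thus
\begin{equation}\label{eq:super}
 V_t\,\exp\Big(\sum_{i<t}R_i/V_i\Big)\quad\text{is a supermartingale.}
\end{equation}

\subsection{Lifetime of a Blockade}

\begin{proposition}\label{prop:life}
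For every initial state and every bond $x_0$, the probability that nobody crosses
$x_0$ during the first $t$ steps is at least
\[
 \exp\Big(-C_q\Big[\sum_x\theta^{(h_0(x)-h_0(x_0))/W}+t\theta^{-n}\Big]\Big).
\]
\end{proposition}

\begin{proof}
We use setting I with a barrier at $x_0$, and all expectations refer to this
process. Let $S$ be the number of times before $t$ at which column $x_0$ or
$x_0+1$ contains a vacancy. The event on which the barrier conditions has
probability at least $c$ at these times, and probability one at all others. By
Jensen's inequality the probability in question is at least
$\E\,c^{S}\ge c^{\E S}$. In view of \eqref{eq:psi} and
Proposition~\ref{prop:balance}, it suffices to show for some $k_1\le C_q$ that
\begin{equation}\label{eq:S}
 \E S\le C_q\Big(1+\sum_{i\le t+k_1}\E R_i\Big).
\end{equation}
By symmetry we need only consider column $x_0$.

Let $k\ge0$ be the number of consecutive pure columns directly to the left of the
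barrier, and let $y=x_0-k$. If column $y$ contains a vacancy, define $r$ and
$\varphi$ as before and put
\[
 Z=\min\Big(z_0,\ \theta^{-k}\varphi\,\frac{f(k)}{f(r)}\Big).
\]
Here $z_0=c\theta^{-d_0}$ is so small that the minimum equals $z_0$ for all
$k\le d_0$. If column $y$ has no vacancy, put $Z=0$. We claim that
\begin{equation}\label{eq:Z}
 \E Z'\le Z+C_q(R+\E R').
\end{equation}
There are three cases.
\begin{itemize}
\item Column $y$ has a vacancy and $r\ge d_0$. For $k<d_0$ the variable $Z$ has
its maximal value. For $k\ge d_0$, Lemma~\ref{lem:drift} and the concavity of the
minimum give $\E Z'\le Z$.
\item Column $y$ has a vacancy and $r<d_0$. The vacancy has level at least
$-W(k+1)$ and $u\le Wd_0$, so $R\ge\theta^{-k-1-d_0}$. Since $k'\ge k-1$, we get
$Z'\le C_qR$.
\item Column $y$ has no vacancy, and hence contains a $-$. Then $k'=k$. If a
vacancy appears in column $y$, the $-$ is in column $y$ or $y-1$. Thus $r'\le1$,
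and $Z'\le C_qR'$ as in the previous case.
\end{itemize}

By \eqref{eq:Z}, $Z$ is a supermartingale plus an increasing process whose
expectation is controlled by $\sum\E R_i$. Doob's upcrossing argument shows that
the expected number of crossings of $[z_0/2,z_0]$ up to time $t+k_1$ is bounded by
the right side of \eqref{eq:S}.

Choose $k_1$ such that $Z\le z_0/2$ whenever $k\ge k_1$. Suppose that column $x_0$
has a vacancy, so that $k=0$ and $Z=z_0$. If $r\le k_1$, then $R\ge1/C_q$. If
$r>k_1$, then by (F1), with probability at least $1/C_q$, forward steps carry the
vacancy $k_1$ columns to the left in the next $k_1$ time steps while these columns
are frozen. This completes a downcrossing. Each downcrossing is counted for at
most $k_1$ starting times, and \eqref{eq:S} follows.
\end{proof}

\section{Formation of the Jam}\label{sec:form}

\subsection{Residual Flow}

Consider setting I without a barrier. The nonnegative supermartingale
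\eqref{eq:super} is almost surely bounded. By \eqref{eq:psi} we have
$b^{H}\le V\le CLb^H$. Taking logarithms gives, almost surely as $t\to\infty$,
\begin{equation}\label{eq:avg}
 \frac1t\sum_{i<t}R_i\,b^{-H_i}\le C_qL\,J_t+O(1/t).
\end{equation}
The foot of a run has height at least $H-N$, so $u\le\ell-H+N$. Any vacancy of
level $\ell$ therefore gives
\begin{equation}\label{eq:Rlow}
 R\,b^{-H}\ge\theta^{-n}\,b^{(\ell-H+N)/2}\ge\theta^{-n}.
\end{equation}
There is a vacancy because $\rho<1$. This proves the lower bound in part (a) of
the Theorem. In particular $H_t\to-\infty$ almost surely.

\subsection{Nucleation}

Fix $\varepsilon\in(0,1)$ and an integer $\Delta$ with
$\theta^{-\Delta/W}\le\varepsilon$. A state is \emph{peaked} if at most
$\varepsilon L$ bonds have a height above $H-\Delta$. For the highest bond of a
peaked state, the sum in Proposition~\ref{prop:life} is at most $2\varepsilon L$.

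\begin{proposition}\label{prop:seed}
Let $\rho$ be bounded away from zero and let $L$ be sufficiently large. From any
state, with probability at least $e^{-C\varepsilon L}$, a peaked state is reached
before $H$ has fallen by $L^2$.
\end{proposition}

\begin{proof}
We use setting II, and write $\Psi,V$ for the quantities with $\psi=0$. Let $F$ be
the part of $\Psi$ carried by pedestrians. With a number $\sigma\ge1$ to be fixed
below, independently of $L$, put
\[
 \varepsilon'=\varepsilon\,b^{-\Delta}e^{-\sigma}/\sigma .
\]
Call a state \emph{flat} if $F\ge\varepsilon'Lb^H$. Let $\tau$ be the first time
at which the state is peaked or flat. We show that $H$ falls quickly before
$\tau$. We then show that both a quick fall and a flat state lead to a peaked
state at small cost.

\emph{Descent before $\tau$.} For a column $y$, let $\Psi^y,R^y,V^y$ correspond to
\[
 \psi(x)=-s\,\mathrm{dist}(x,y),\qquad s=\sigma/L .
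\]
This is admissible for large $L$, and $e^{-\sigma}\Psi\le\Psi^y\le\Psi$. Suppose
that the state is neither peaked nor flat and that column $y$ contains a
pedestrian. We claim that
\begin{equation}\label{eq:rate}
 R^y\ge c_1sV^y ,
\end{equation}
with a constant $c_1>0$ independent of $\sigma$.

A maximal block of vacancies does not have $y$ among its interior columns. So
$e^\psi$ decays geometrically from the ends of the block towards its interior. The
weight of the block is then at most $C/s$ times that of its two contacts. Hence
the vacancies contribute at most $CR^y/s$ to $\Psi^y$.

At most $\varepsilon'b^\Delta L\le\varepsilon L$ of the bonds above $H-\Delta$
touch a pedestrian letter. As the state is not peaked, one such bond lies between
two vacancies. This gives $R^y\ge e^{-\sigma}b^{H-\Delta}$. The pedestrians
therefore contribute at most $F\le R^y/s$ to $\Psi^y$, and \eqref{eq:rate}
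follows.

Put $T=\lfloor\varepsilon L/10\rfloor$ and $t_1=\nu T$. Here $\nu$ is an integer,
independent of $L$ and $\sigma$, such that $c_1\rho t_1\ge2L$. Let $O_y$ be the
number of times before $t_1$ at which column $y$ contains a pedestrian. By
\eqref{eq:super} and \eqref{eq:rate},
\[
 \E\big[\Psi_{t_1}e^{c_1sO_y};\ \tau>t_1\big]\le Ce^{\sigma}\Psi_0 .
\]
At all times at least $\rho L$ columns contain a pedestrian. By convexity the
average of $e^{c_1sO_y}$ over $y$ is at least $e^{c_1s\rho t_1}\ge e^{2\sigma}$.
Hence
\[
 \E[\Psi_{t_1};\ \tau>t_1]\le Ce^{-\sigma}Lb^{H_0}.
\]
A state which is not peaked has $\Psi\ge\varepsilon Lb^{H-\Delta}$ by
\eqref{eq:psi}. It follows that
\[
 \Prob(\tau>t_1,\ H_{t_1}>H_0-\nu\Delta)
 \le Ce^{-\sigma}b^{(\nu+1)\Delta}/\varepsilon .
\]
We fix $\sigma$ so that this is at most $1/2$. Then one of the following $\nu+2$
events has probability at least $1/(2\nu+4)$:
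\begin{itemize}
\item $\tau\le t_1$, and the state at time $\tau$ is peaked;
\item $H$ falls by at least $\Delta$ between the times $(j-1)T$ and $jT$, for a
given $j\in\{1,\dots,\nu\}$;
\item $\tau\le t_1$, and the state at time $\tau$ is flat.
\end{itemize}
Up to time $t_1$ the heights change by only $O(L)$. So in the first case we are
done.

\emph{A quick fall.} Let $x_0$ be a highest bond at time $(j-1)T$. Modify the
process by making everybody in columns $x_0$ and $x_0+1$ rest for the next $T$
steps. Then $h(x_0)$ does not fall. By (F3), all but at most
$8T+3\le\varepsilon L$ bonds end at the same height as in the original process.
On the event of a quick fall, the modified state at time $jT$ is therefore peaked.
By (F1), every event has at least $c^T$ times as much probability in the original
process as in the modified one. This gives the bound $e^{-C\varepsilon L}$.

\emph{A flat state.} Start from a flat state with maximal height $H$. Choose
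$\Delta'$ with $Wb^{-\Delta'}\le\varepsilon'/2$. Then at least $\varepsilon'L/2$
pedestrian letters have a level above $H-\Delta'$. Half of them are $+$, because
the path is closed. For a large integer $G$, some window of
$\lceil4G/\varepsilon'\rceil$ columns contains at least $G$ of these $+$. We shift
the window so that its first column contains one of them. Its left boundary then
has height at least $H-\Delta'-W$.

Wait until the window contains a vacancy. Until this happens its heights do not
change. So the wait is almost surely finite, since $H_t\to-\infty$, and the
maximal height falls by at most a constant during it. At its end the window holds
at least $G-2W$ right-movers, and its left boundary has height at least
$H-\Delta'-2W$.

We now use the sliding puzzle theorem \cite{wilson}: on a 2-connected bipartite
graph which is not a cycle, sliding tokens into a single blank realizes every even
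permutation of the tokens. Additional vacancies can be treated as tokens, and two
identical pedestrians remove the parity restriction. So a sequence of straight and
side steps inside the window packs its right-movers into its leftmost columns. The
length of the sequence is bounded independently of $L$. Modify the process by
prescribing this sequence and freezing the window. At the end some bond has height
at least
\[
 H^*=H+G-\Delta'-5W .
\]

For the unmodified process at the same stopping time, \eqref{eq:psi} and optional
stopping for $V$ give $\E\sum_xb^{h(x)}\le CLb^H$. We take $G$ large,
independently of $L$. By Markov's inequality, with probability at least $1/2$ at
most $\varepsilon L/2$ bonds then lie above $H^*-\Delta$. By (F3) the modification
affects a bounded number of bonds, so on this event the modified state is peaked.
By (F1) the cost of the modification is a factor independent of $L$, which exceeds
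$e^{-\varepsilon L}$ for large $L$.
\end{proof}

\subsection{Proof of the Theorem}

The lower bound in (a) has been shown. For the upper bound, apply
Proposition~\ref{prop:seed}, and then Proposition~\ref{prop:life} with
$t=\lceil\theta^n\rceil$ at the highest bond of the peaked state. From any state,
with probability at least $\pi=e^{-C_q\varepsilon L}$, the height $H$ thus needs
at least $\theta^n$ steps to fall by $L^2$.

Divide time into successive periods, each ending when $H$ has fallen by $L^2$
since the start of the period. Conditionally on the past, each period lasts at
least $\theta^n$ steps with probability at least $\pi$. The strong law for bounded
martingale differences gives
\[
 \limsup_{t\to\infty}J_t\le(L^2+W)\,e^{C_q\varepsilon L}\,\theta^{-n}
\]
almost surely, for all sufficiently large $L$. The constant $C_q$ does not depend
on $\varepsilon$, which is arbitrary. This proves (a).

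For (b), suppose that every vacancy has a level below $H-(1-\varepsilon)N$. Go
left from a highest bond to the first column containing a vacancy. The right
boundary of that column has height below $H-(1-\varepsilon)N+W$. So the full
columns in between contain at least $(1-\varepsilon)N-W$ right-movers. The same
argument applies on the other side, and the state is $\varepsilon$-jammed.

A state which is not $\varepsilon$-jammed therefore has a vacancy with
$\ell\ge H-(1-\varepsilon)N$. By \eqref{eq:Rlow} it satisfies
$Rb^{-H}\ge\theta^{-n+\varepsilon n/2}$. By \eqref{eq:avg} and part (a), the
long-time fraction of such states is at most
$\theta^{-\varepsilon n/2}e^{o(L)}$. \qed

\section{Conclusions}

For rare back steps, the critical density of counterflow in a corridor of fixed
width is zero. The metastability seen in \cite{appl} at particular densities holds
at all densities once the corridor is long enough: lanes and other flowing
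patterns occupy an exponentially small fraction of the time. Back steps dissolve
every jam, but the flow they restore obeys
\[
 \lim_{L\to\infty}\frac1L\ln J=-\frac\rho2\ln\theta ,
\]
where $J$ is either the lower or the upper long-time limit of $J_t$. The floor
field, the friction and any preference for one side enter this rate only through
the single-vacancy constant $\theta$.

The result is asymptotic in $L$ and gives no numerical prediction for the corridor
sizes simulated in \cite{appl}. The threshold $q_0$ provided by the proof is small
and depends on the width. Frequent back steps, widths growing with $L$, unequal
populations, open boundaries and pedestrians with internal moods are not covered.

\end{document}
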